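\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The Calabi operator on Lorentzian locally symmetric spaces]
{The Calabi operator on Lorentzian locally symmetric spaces:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costanza, Eastwood, Leistner and McMillan gave a list of the Lorentzian locally
symmetric spaces on which the Calabi operator detects the range of the Killing
operator. We show that their theorem is false as stated: every Cahen--Wallach
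space is a counterexample. We determine the correct list, by a short argument
that also reproves their Riemannian theorem. Once the Ricci tensor is taken as
the metric on the non-flat factors, exactness is a matter of linear algebra,
based on two traces of the Bianchi identity.
\end{abstract}

\maketitle

\section{Introduction}

In two articles~\cite{CELM1,CELM2}, Costanza, Eastwood, Leistner and McMillan
study second order integrability conditions for the {\em Killing operator}
\[
\sigma_a\stackrel{\cK}{\longmapsto}\nabla_{(a}\sigma_{b)}
\]
on a semi-Riemannian locally symmetric space $(M,g)$. We keep their conventions.
Indices are abstract~\cite{PR}, round and square brackets denote symmetric and
skew parts, the curvature of the Levi-Civita connection is defined by
$(\nabla_a\nabla_b-\nabla_b\nabla_a)v^c=R_{ab}{}^c{}_dv^d$, and
$R_{bd}=R_{ab}{}^a{}_d$ is the Ricci tensor. Write $\boxplus$ for the bundle of
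tensors with the symmetries of $R_{abcd}$. The {\em Calabi operator}
$\cC:\bigodot^2\!\Lambda^1\to\boxplus$ is
\begin{equation}\label{calabi}
\begin{split}
(\cC h)_{abcd}={}&\nabla_{(a}\nabla_{c)}h_{bd}-\nabla_{(b}\nabla_{c)}h_{ad}
-\nabla_{(a}\nabla_{d)}h_{bc}+\nabla_{(b}\nabla_{d)}h_{ac}\\
&-R_{ab}{}^e{}_{[c}h_{d]e}-R_{cd}{}^e{}_{[a}h_{b]e},
\end{split}
\end{equation}
and the curvature defines a parallel homomorphism $\cR:\Lambda^2\to\boxplus$ by
\begin{equation}\label{fancyR}
\begin{split}
(\cR\mu)_{abcd}&=2R_{ab}{}^e{}_{[c}\mu_{d]e}+2R_{cd}{}^e{}_{[a}\mu_{b]e}\\
&=-\mu_a{}^eR_{ebcd}-\mu_b{}^eR_{aecd}-\mu_c{}^eR_{abed}-\mu_d{}^eR_{abce}.
\end{split}
\end{equation}
If $\mathcal{L}$ denotes $\cC$ taken modulo the range of $\cR$, then
\begin{equation}\label{complex}
\textstyle\Lambda^1\xrightarrow{\ \cK\ }\bigodot^2\!\Lambda^1
\xrightarrow{\ \mathcal{L}\ }\boxplus/\cR(\Lambda^2)
\end{equation}
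is a complex, and the problem is to decide when it is locally exact.
Calabi~\cite{Calabi} proved exactness for constant curvature. The Riemannian
locally symmetric case is settled in~\cite{CELM1}, where the only exceptions are
the spaces with both a flat and a Hermitian factor.

A Lorentzian locally symmetric space has a {\em local de~Rham--Wu
decomposition}~\cite{deRham,Wu} into indecomposable factors. One of them is
Lorentzian and, by~\cite{CW}, it is a line, a space of non-zero constant
curvature, or a Cahen--Wallach space. The others are lines or non-flat
irreducible Riemannian locally symmetric spaces. The main theorem
of~\cite{CELM2} asserts that (\ref{complex}) fails to be locally exact precisely
when a Hermitian factor occurs together with a flat or a Cahen--Wallach factor.
In particular, exactness is claimed there for the Cahen--Wallach spaces
themselves.\footnote{All references to \cite{CELM1,CELM2} are to the arXiv
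versions.}

{\em That assertion is false, so we cannot prove the theorem as stated.} On any
Cahen--Wallach space, in the standard co\"ordinates (\ref{CWmetric}), the tensor
$x^-(\dd x^+)^2$ is annihilated by $\cC$ but is not in the range of $\cK$ on any
open set. A smaller correction is that a non-flat Lorentzian surface has to be
counted with the Hermitian factors. We prove the following classification in its
place.

\begin{theorem}\label{main}
Let $M=M_1\times\cdots\times M_k$ be the local de~Rham--Wu decomposition of a
Lorentzian or Riemannian locally symmetric space. The complex
\eqref{complex} fails to be locally exact if and only if
\begin{enumerate}
\item[(a)] some factor is a Cahen--Wallach space, or
\item[(b)] some factor is flat, and another is either Hermitian or a Lorentzian
surface of non-zero constant curvature.
\end{enumerate}
\end{theorem}

Thus every Lorentzian locally symmetric space is covered. The conclusion agrees
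with~\cite{CELM2} except on the two families just described, for which
Proposition~\ref{CWprop} and Example~\ref{hermitian} give explicit
counterexamples.

Our starting point is that of~\cite{CELM1}. From there we take the reduction to
Kostant's connection~\cite{Kostant} in Section~\ref{connection}, the orthogonal
splitting of $\Lambda^2$, the trace (\ref{trace1}), and the tensor in
Example~\ref{hermitian}. The simplification comes from two further steps.
Firstly, after splitting $\Lambda^2$, the Bianchi identity has {\em two}
components, of which \cite{CELM1} uses one. Their traces place one and the same
tensor both in the holonomy algebra and in its orthogonal complement. Secondly,
the complex depends only on the connection, so all non-flat factors may be
merged into a single Einstein space. (A related scale invariance is noted
in~\cite{CELM1}.) As a result we need neither the eigenvalue estimate for the
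curvature operator from~\cite{CELM1}, nor the curvature filtration, the
induction over factors and the differential argument for products
from~\cite{CELM2}. No result of either article is assumed.

The counterexample was suggested by the theory of curvature homogeneous
manifolds, of which our problem is a linearised form. Tricerri and
Vanhecke~\cite{TV} showed that a Riemannian manifold having at each point the
curvature tensor of a fixed irreducible symmetric space is locally symmetric.
Cahen, Leroy, Parker, Tricerri and Vanhecke~\cite{CLPTV} found that the
corresponding statement fails for Cahen--Wallach spaces. Proposition~\ref{CWprop}
is an infinitesimal instance of this failure.

Sections~\ref{connection} and~\ref{products} apply in any signature, and
Theorem~\ref{main} is proved in Section~\ref{lorentz}.

\tableofcontents

\section{The Killing connection and the range of the Killing operator}
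\label{connection}

Throughout, $\nabla_aR_{bcde}=0$. We identify $2$-forms with skew endomorphisms
and let $\hol\subseteq\Lambda^2$ be the span of the forms $u^av^bR_{abcd}$. By
the interchange symmetry, $R_{abcd}$ lies in $\hol\otimes\hol$. According to
(\ref{fancyR}), $\cR\mu$ is, up to sign, the action of $\mu$ on the curvature
tensor. Hence the equation $\nabla_{[a}\nabla_{b]}R_{cdef}=0$ says that
$\cR(\hol)=0$. It follows that $\hol$ is closed under commutators; it is the
holonomy algebra.

The {\em Killing connection} on $E=\Lambda^1\oplus\Lambda^2$ is
\[
D_b\begin{bmatrix}\sigma_c\\ \nu_{cd}\end{bmatrix}
=\begin{bmatrix}\nabla_b\sigma_c-\nu_{bc}\\
\nabla_b\nu_{cd}-R_{cd}{}^e{}_b\sigma_e\end{bmatrix}.
\]
On an $E$-valued $1$-form $\eta_b$, with first row $\alpha_{bc}$ and second row
$X_{bcd}=X_{b[cd]}$, it gives
\begin{equation}\label{exterior}
D_a\eta_b-D_b\eta_a=2\begin{bmatrix}\nabla_{[a}\alpha_{b]c}+X_{[ab]c}\\
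\nabla_{[a}X_{b]cd}-R_{cd}{}^e{}_{[a}\alpha_{b]e}\end{bmatrix}.
\end{equation}
Substituting the first formula into the second and using $R_{[abc]d}=0$, we
obtain the curvature
\begin{equation}\label{curvature}
(D_aD_b-D_bD_a)\begin{bmatrix}\sigma_c\\ \nu_{cd}\end{bmatrix}
=\begin{bmatrix}0\\ (\cR\nu)_{abcd}\end{bmatrix}.
\end{equation}
Since $\ker\cR$ is preserved by $\nabla$ and contains $\hol$, the subbundle
$F=\Lambda^1\oplus\ker\cR$ is preserved by $D$. By (\ref{curvature}), it is flat.

A $3$-tensor that is symmetric in its first two indices and skew in its last two
is zero. So $X_{abc}$ is determined by $X_{[ab]c}$, and for each $\alpha_{bc}$
there is at most one $X_{bcd}$ making the first row of (\ref{exterior}) vanish.
Writing $\alpha=h+\mu$, with $h$ symmetric and $\mu$ skew, we see that this is
achieved by
\begin{equation}\label{eta}
\eta_b=\begin{bmatrix}h_{bc}+\mu_{bc}\\ X_{bcd}\end{bmatrix},\qquad
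X_{bcd}=2\nabla_{[c}h_{d]b}-\nabla_b\mu_{cd}.
\end{equation}
For this form,
\begin{equation}\label{deta}
D_a\eta_b-D_b\eta_a=\begin{bmatrix}0\\ (\cC h-\cR\mu)_{abcd}\end{bmatrix}.
\end{equation}
Indeed, the terms in $\mu$ are given by (\ref{curvature}). In the terms involving
$h$, split each second derivative into its symmetric and skew parts. The
symmetric parts make up the first line of (\ref{calabi}). By the Bianchi
symmetry, the skew parts sum to
$R_{cd}{}^e{}_{[a}h_{b]e}-R_{ab}{}^e{}_{[c}h_{d]e}$, and adding
$-2R_{cd}{}^e{}_{[a}h_{b]e}$ from (\ref{exterior}) gives the second line.

As $\cR$ has constant rank, $\mathcal{L}h=0$ means that $\cC h=\cR\mu$ for some
smooth $2$-form $\mu$. We write $X_a$ for the $2$-form $X_{abc}$ with its first
index held fixed.

\begin{lemma}\label{criterion}
Suppose that $\cC h=\cR\mu$. Define $X$ by \eqref{eta} and put
$S_{abcde}=(\cR X_a)_{bcde}$. Then $S_{[abc]de}=0$. Moreover, $h$ is locally in
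the range of $\cK$ if and only if $S=0$.
\end{lemma}

\begin{proof}
By (\ref{deta}), the form $\eta$ is closed. Hence $D_{[a}D_b\eta_{c]}=0$, which
by (\ref{curvature}) reads $S_{[abc]de}=0$.

The condition $S=0$ says that $\eta$ takes values in $F$. If it holds, then the
Poincar\'e lemma for the flat bundle $F$ gives, locally, $\eta=D(\sigma,\nu)$.
The symmetric part of the first row is $h=\cK\sigma$.

Conversely, let $h=\cK\sigma$ and put $\nu_{bc}=\nabla_{[b}\sigma_{c]}-\mu_{bc}$.
The form $D(\sigma,\nu)$ has first row $h+\mu$ and, by (\ref{curvature}), it makes
the first row of (\ref{exterior}) vanish. It is therefore equal to $\eta$. Since
$\eta$ is closed, $\cR\nu=0$. So $(\sigma,\nu)$ is a section of $F$, and $\eta$
takes values in $F$.
\end{proof}

The tensor $S_{abcde}$ is a third order expression in $h$ alone, because
$\cR(\nabla_a\mu)=\nabla_a\cC h$. That a third order condition always suffices is
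due to Gasqui and Goldschmidt \cite[Th\'eor\`eme~7.2]{GG}. Our task is to find
out when $S$ vanishes automatically.

\section{Exactness for semi-Riemannian locally symmetric spaces}\label{products}

\subsection{Two traces of the Bianchi identity}
Suppose that the trace form $\tr(HH')$ is non-degenerate on $\hol$. Then
\[
\Lambda^2=\hol\oplus\hol^\perp\quad\text{and}\quad
[\hol,\hol^\perp]\subseteq\hol^\perp,
\]
the inclusion following from the invariance of the trace form. The next lemma is
pointwise.

\begin{lemma}\label{traces}
Let $X_{abc}\in\Lambda^1\otimes\hol^\perp$, and suppose that
$S_{abcde}=(\cR X_a)_{bcde}$ satisfies $S_{[abc]de}=0$. Then
\begin{equation}\label{cyclic}
R_{bc}{}^f{}_{[d}X_{ae]f}=0
\end{equation}
and, as $2$-forms in the indices $ab$,
\begin{align}
R_b{}^fX_{afe}-R_a{}^fX_{bfe}&\in\hol,\label{trace1}\\
X_{[ab]f}R_e{}^f&\in\hol^\perp.\label{trace2}
\end{align}
\end{lemma}

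\begin{proof}
Put
\[
P_{abcde}=R_{bc}{}^f{}_dX_{aef}-R_{bc}{}^f{}_eX_{adf},
\quad\text{so that}\quad S_{abcde}=P_{abcde}+P_{adebc}.
\]
In the indices $de$, the tensor $P_{abcde}$ is the commutator of an element of
$\hol$ with $X_a$. Hence $P\in\Lambda^1\otimes\hol\otimes\hol^\perp$. The two
summands of $S_{abcde}$ are thus its components in $\hol^\perp$ and in $\hol$ with
respect to $de$, and each must vanish when skewed over $abc$. After relabelling
the second of these identities, we have
\begin{equation}\label{two}
P_{abcde}+P_{bcade}+P_{cabde}=0\quad\text{and}\quad
P_{abcde}+P_{dbcea}+P_{ebcad}=0.
\end{equation}
The second equation is (\ref{cyclic}). Next, the Bianchi symmetry gives
$R_{bcfe}X_a{}^{bf}=\frac12R_{bfce}X_a{}^{bf}$, which is zero because
$X_a\in\hol^\perp$. Therefore
\[
P_{abc}{}^b{}_e=R_c{}^fX_{afe}.
\]
Use this to contract the first equation of (\ref{two}) over $ad$, and the second
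over $ab$. The results are
\[
P^d{}_{bcde}=R_c{}^fX_{bfe}-R_b{}^fX_{cfe}\quad\text{and}\quad
P^b{}_{bcde}=-2X_{[de]f}R_c{}^f.
\]
The first lies in $\hol$ with respect to $bc$, and the second lies in
$\hol^\perp$ with respect to $de$.
\end{proof}

\subsection{Products with a flat factor}

\begin{proposition}\label{exact}
Let $M=M'\times M_0$ be locally symmetric, where $M'$ has non-degenerate Ricci
tensor and $M_0$ is flat, and suppose that the trace form is non-degenerate on
$\hol$. If $M_0$ is a point, or if $\hol$ has trivial centre, then
\eqref{complex} is locally exact.
\end{proposition}

\begin{proof}
The Ricci tensor of $M'$ is parallel, so it is a metric with the same Levi-Civita
connection as the given one. The operators $\cK$, $\cC$, $\cR$, and the algebra
of endomorphisms $\hol$, depend only on the connection. We may therefore take
the Ricci tensor as the metric on $M'$.

For the rest of this proof, lower case indices refer to $M'$, barred indices to
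$M_0$, and capitals to $M$. Thus $R_A{}^B$ is the projection onto $TM'$, and the
elements of $\hol$ have only unbarred components.

Let $X$ and $S$ be as in Lemma~\ref{criterion}. We show that $S=0$ at any given
point. Since $\cR(\hol)=0$, we may replace $X_A$ by its component in $\hol^\perp$
and apply Lemma~\ref{traces}. The unbarred and mixed components of (\ref{trace1}),
and the unbarred component of (\ref{trace2}), say that
\begin{equation}\label{components}
X_{[ab]E}\in\hol,\qquad X_{\bar abE}=0,\qquad X_{[ab]e}\in\hol^\perp.
\end{equation}
Hence $X_{[ab]e}=0$, and so $X_{abe}=0$. If $M_0$ is a point, we are done.

Otherwise, the components $X_{A\bar b\bar c}$ make no contribution to $S$, so it
only remains to show that $X_{ab\bar e}=0$. Fix a vector $n^{\bar e}$ and write
\[
X_{ab\bar e}n^{\bar e}=s_{ab}+\omega_{ab},
\]
with $s$ symmetric and $\omega$ skew. By (\ref{components}), we have
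$\omega\in\hol$. Take the index $e$ in (\ref{cyclic}) to be barred and the other
free indices unbarred. Since $X_{\bar eaf}=0$, we find that
$(s_{af}+\omega_{af})R_{bc}{}^f{}_d$ is symmetric in $ad$. In other words, the
endomorphism $(s+\omega)H$ is self-adjoint for every $H\in\hol$, that is,
\begin{equation}\label{anti}
sH+Hs=H\omega-\omega H.
\end{equation}
Composing with $H'\in\hol$ and taking the trace gives
\[
\tr\bigl(s(HH'+H'H)\bigr)=\tr\bigl(\omega[H',H]\bigr).
\]
The left side is symmetric in $H,H'$ and the right side is skew, so $\omega$ is
orthogonal to $[\hol,\hol]$. But an element $C\in\hol$ orthogonal to $[\hol,\hol]$
is central, because $\tr([C,H]H')=\tr(C[H,H'])$. As the centre is trivial, we
conclude both that $\omega=0$ and that $[\hol,\hol]=\hol$.

Now (\ref{anti}) says that $s$ anticommutes with every element of $\hol$. It
therefore commutes with every element of $[\hol,\hol]=\hol$, and so $sH=0$ for all
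$H\in\hol$. Thus $s_{af}R_{bc}{}^f{}_d=0$, and contracting over $cd$ gives $s=0$.
\end{proof}

The following example, taken from~\cite{CELM1,CELM2}, shows that the last
hypothesis of Proposition~\ref{exact} cannot be dropped. We return to using lower
case indices on the whole of $M$.

\begin{example}\label{hermitian}
Suppose that $M$ has a flat factor, and also a factor that is Einstein with
constant $\lambda\neq0$ and carries a parallel $2$-form $\omega_{ab}\neq0$. Let
$\xi_a$ and $n^a$ be parallel fields on the flat factor with $n^a\xi_a=1$. Choose
$\theta_a$ locally so that $\nabla_{[a}\theta_{b]}=\omega_{ab}$, and set
\[
\alpha_{bc}=\theta_b\xi_c,\qquad
X_{abc}=\xi_a\omega_{bc}-\omega_{ab}\xi_c+\omega_{ac}\xi_b.
\]
Then $X_{[ab]c}=-\omega_{ab}\xi_c$, the tensor $X$ is parallel, and
$R_{cd}{}^e{}_a\xi_e=0$. So both rows of (\ref{exterior}) vanish. It follows that
$(\alpha,X)$ is the form (\ref{eta}) for $h_{bc}=\theta_{(b}\xi_{c)}$ and
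$\mu_{bc}=\theta_{[b}\xi_{c]}$, and that $\cC h=\cR\mu$. On the other hand,
\[
S_{abcde}n^e=R_{bc}{}^f{}_d\,X_{aef}n^e=R_{bc}{}^f{}_d\,\omega_{af},
\]
whose contraction over $cd$ is $\lambda\omega_{ab}\neq0$. By
Lemma~\ref{criterion}, the complex (\ref{complex}) is not locally exact.
\end{example}

\section{Exactness and its failure for Lorentzian locally symmetric spaces}
\label{lorentz}

A {\em Cahen--Wallach space} is $\mathbb{R}^{n+2}$, for $n\geq1$, with the metric
\begin{equation}\label{CWmetric}
g=2\,\dd x^-\dd x^++Q_{ij}x^ix^j(\dd x^+)^2+\delta_{ij}\,\dd x^i\dd x^j,
\end{equation}
where $Q_{ij}$ is a constant non-degenerate symmetric matrix. Put
\[
\ell=\dd x^+,\qquad m=\dd x^-,\qquad e^i=\dd x^i,\qquad w=Q_{ij}x^je^i.
\]
Then $\ell$ is null, $\ell^am_a=1$, and each $e^i$ is orthogonal to $\ell$ and $m$.
The only non-zero Christoffel symbols are
$\Gamma^-_{+i}=\Gamma^-_{i+}=-\Gamma^i_{++}=Q_{ij}x^j$, so that
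\[
\nabla_a\ell_b=0,\qquad\nabla_ae^i_b=Q_{ij}x^j\ell_a\ell_b,\qquad
\nabla_am_b=-\ell_aw_b-w_a\ell_b.
\]
Differentiating again gives
\begin{equation}\label{CWcurvature}
R_{abcd}=-4Q_{ij}\,\ell_{[a}e^i_{b]}\,\ell_{[c}e^j_{d]}.
\end{equation}

\begin{proposition}\label{CWprop}
On a Cahen--Wallach space, and on its product with any locally symmetric space,
the tensor $h_{ab}=x^-\ell_a\ell_b$ satisfies $\cC h=0$ but is not in the range of
$\cK$ on any non-empty open set.
\end{proposition}

\begin{proof}
With $\mu=0$, formula (\ref{eta}) gives $X_{bcd}=\ell_bB_{cd}$, where
$B_{cd}=2m_{[c}\ell_{d]}$. Since $\nabla_aB_{cd}=-2\ell_aw_{[c}\ell_{d]}$, we have
$\nabla_{[a}X_{b]cd}=0$. Also $R_{cd}{}^e{}_a\ell_e=0$. Thus (\ref{exterior})
vanishes, and $\cC h=0$ by (\ref{deta}).

The endomorphism $B$ is a boost: $B_a{}^b\ell_b=-\ell_a$ and $B_a{}^be^i_b=0$.
From (\ref{fancyR}) and (\ref{CWcurvature}) we get $\cR B=2R$, and hence
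\[
S_{abcde}=2\ell_aR_{bcde},
\]
which vanishes nowhere. On a product, $B$ annihilates the curvature of the other
factor, so the same formula holds with $R$ the tensor (\ref{CWcurvature}). Now
apply Lemma~\ref{criterion}.
\end{proof}

\begin{remark}
One can confirm that $h$ is not in the range of $\cK$ without using
Lemma~\ref{criterion}. For the metric $g+\epsilon h$, the formul{\ae} for
$\nabla_ae^i_b$ and $R_{abcd}$ are unchanged, whereas
$\nabla_a\ell_b=\frac\epsilon2\ell_a\ell_b$. Consequently
$\nabla_aR_{bcde}=\epsilon\,\ell_aR_{bcde}$. If $h$ were a Lie derivative of $g$,
then the derivative of this tensor at $\epsilon=0$ would be a Lie derivative of
the tensor $\nabla R$ of $g$, which is zero.
\end{remark}

\begin{remark}
The argument of~\cite{CELM2} for Cahen--Wallach spaces uses a filtration
$F=E_0\subset E_1\subset E_2=E$ by parallel subbundles, and claims that every
closed $E$-valued $1$-form takes values in $E_0$. This rests on a lemma in \S3 of
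that article, concerning a map from closed $E_r/E_{r-1}$-valued $1$-forms to
$\Lambda^2\otimes E_{r-1}/E_{r-2}$. That map is not well defined, as its value
depends on the choice of an $E_r$-valued lift. The form $\eta$ in the proof of
Proposition~\ref{CWprop} is closed and takes values in $E_1$, but not in $E_0$.
As for surfaces, in \cite[\S5.2]{CELM2} the equation $\omega_{[ab}g_{c]d}=0$ is
taken to imply $\omega_{ab}=0$, which requires dimension at least three.
\end{remark}

To finish, we need two standard facts about a non-flat irreducible Riemannian
locally symmetric space (see~\cite{Helgason}). It is Einstein with non-zero
constant, and it is Hermitian if and only if it locally carries a non-zero
parallel $2$-form.

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a), exactness fails by Proposition~\ref{CWprop}. In case (b), it fails by
Example~\ref{hermitian}, with $\omega$ the K\"ahler form or the area form.

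Suppose that neither (a) nor (b) holds. Let $M_0$ be the product of the flat
factors and $M'$ the product of the others. Each factor of $M'$ is irreducible
Riemannian or Lorentzian of non-zero constant curvature, so $M'$ has
non-degenerate Ricci tensor. The algebra $\hol$ is the orthogonal direct sum of
the holonomy algebras of these factors. On a Riemannian summand the trace form is
definite. A Lorentzian summand, coming from a factor of dimension $p$, is all of
$\mathfrak{so}(1,p-1)$. Hence the trace form is non-degenerate on $\hol$.

If $M_0$ is not a point then, since (b) does not hold, every summand has trivial
centre. For a Lorentzian summand this is because $p\geq3$. For a Riemannian
summand, a non-zero central element would be invariant under the local holonomy
group. It would extend to a parallel $2$-form and make the factor Hermitian. So
Proposition~\ref{exact} applies in all cases, and (\ref{complex}) is locally
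exact.
\end{proof}

\end{document}
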